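\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Harmonic Bergman Projection and Rigidity in Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the universal cover of a closed manifold of negative curvature. We prove that the weighted harmonic Bergman projections of $X$ are bounded on $L^p$ for all $1<p<\infty$ if and only if $X$ is a symmetric space. Thus the projection theorem for $\mathcal H$-harmonic functions, conjectured by Stoll and proved by \"Ureyen on the hyperbolic ball, characterizes the rank one symmetric spaces, and so does the standard estimate of the reproducing kernel. If $X$ is not symmetric, boundedness fails for every large weight exponent outside a discrete set.
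\end{abstract}

\maketitle

\section{Introduction}\label{SI}

Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\geq2$ with negative sectional curvature, and let $X$ be its universal cover. Denote the distance of $X$ by $d$ and its Laplace--Beltrami operator by $\Delta$. Fix a point $o\in X$. The volume entropy and the Gromov product are
$$h=\lim_{r\to\infty}\frac1r\log\vol B(o,r),\qquad
(x|y)=\tfrac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr).$$

For $s>h$, define the weights
$$w_s=e^{-s\varphi},\qquad \varphi(x)=2\log\cosh\tfrac12d(o,x).$$
They are integrable and comparable to $e^{-sd(o,x)}$. Let $L^p_s=L^p(X,w_s\,d\vol)$. The harmonic functions in $L^2_s$ form the Bergman space $\mathcal B^2_s$. It has a real symmetric reproducing kernel $\mathcal R_s$, and the orthogonal projection of $L^2_s$ onto $\mathcal B^2_s$ is
$$P_sf(x)=\int_X\mathcal R_s(x,y)f(y)w_s(y)\,d\vol(y).$$
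We say that $P_s$ is bounded on $L^p_t$ if $\|P_sf\|_{L^p_t}\leq C\|f\|_{L^p_t}$ for all bounded $f$ with compact support.

The model case is the hyperbolic ball with $o=0$, whose harmonic functions are the $\mathcal H$-harmonic functions of \cite{St}. There $h=n-1$, and $w_{\alpha+n}\,d\vol$ is a multiple of $(1-|x|^2)^\alpha dx$. Confirming a conjecture of Stoll, \"Ureyen \cite{U1} proved that for $1\leq p<\infty$ the operator $P_s$ is bounded on $L^p_t$ exactly when
\begin{equation}\label{Range}
t-h<p(s-h).
\end{equation}
His main tool is the bound $|\mathcal R_s(x,y)|\leq C[x,y]^{-s}$, where the Ahlfors bracket $[x,y]$ is comparable to $e^{-(x|y)}$. The theory on the ball has since been extended to weak type estimates \cite{Zh} and to Bergman--Besov spaces \cite{U2}. The kernels of the complex ball are studied in \cite{EY}, and projection theorems on homogeneous and radial trees are proved in \cite{DMV,CA}.

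All these works use a symmetry to expand the kernel. But condition \eqref{Range} and the kernel bound involve only the distance and the entropy, so they make sense on every $X$. Moreover, the theory of the Dirichlet problem and of the Martin boundary does extend from the ball to variable curvature \cite{AS,An}. It is therefore natural to ask whether the projection theorem is a consequence of negative curvature or of symmetry. Our main result answers this question.

\begin{theorem}\label{TMain}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is a symmetric space, that is, up to scaling, a real, complex or quaternionic hyperbolic space or the Cayley hyperbolic plane.
\item[(ii)] For every $s>h$ there is $C$ such that $|\mathcal R_s(x,y)|\leq Ce^{s(x|y)}$ for all $x,y\in X$.
\item[(iii)] $P_s$ is bounded on $L^p_t$ whenever $1\leq p<\infty$, $s,t>h$ and \eqref{Range} holds.
\item[(iv)] For all sufficiently large $s$, $P_s$ is bounded on $L^p_s$ for all $1<p<\infty$.
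\end{enumerate}
\end{theorem}

The principal implication is (iv)$\Rightarrow$(i). We prove it in a stronger form.

\begin{theorem}\label{TRigid}
Suppose $M$ is not locally symmetric. Then there are $s_0>h$ and a set $E\subset[s_0,\infty)$ without accumulation points with the following property. For every $s\in[s_0,\infty)\setminus E$ there is $p_s<\infty$ such that $P_s$ is unbounded on $L^p_s$ and on $L^{p/(p-1)}_s$ for all $p>p_s$.
\end{theorem}

In particular, the projection theorem of the ball is destroyed by arbitrarily small smooth perturbations of the metric that are invariant under a cocompact lattice. We do not know whether $E$ is always empty, and we prove nothing about $s<s_0$.

To complete the equivalence we need the kernel estimate on all rank one symmetric spaces.

\begin{theorem}\label{TKernel}
If $X$ is symmetric and $s>h$, then $|\mathcal R_s(x,y)|\leq Ce^{s(x|y)}$ for all $x,y\in X$.
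\end{theorem}

For the real ball this is the estimate of \cite{U1}. The proof given here uses no series expansion and treats the four families together.

The proof of Theorem \ref{TRigid} has three steps. Let $b$ be a Busemann function. First, if $P_s$ is bounded for all $p$, it maps test functions to harmonic functions of subexponential growth. We rescale such a function at points where it is nearly maximal and obtain a solution of $\Delta v=e^{-sb}$ with $|v|\leq Ce^{-sb}$. Analyticity in $s$ then shows that compactly supported functions of $b$ have potentials that vanish outside a horoball. Second, a new use of the boundedness of $P_s$ shows that these potentials grow no faster than $e^{-(h+\varepsilon)b}$. Third, this growth is so slow that the potentials can be compared with the Martin kernel, and the comparison forces a horosphere to have constant mean curvature.

The conclusion then follows from a deep theorem of Foulon--Labourie, Benoist--Foulon--Labourie and Besson--Courtois--Gallot \cite{FL,BFL,BCG}. Spectral and probabilistic criteria for constant mean curvature of horospheres are due to Ledrappier \cite{Le}, and a mean value property on such horospheres is proved in \cite{CS}. Our weighted estimates use the commutator method of Carleman and H\"ormander \cite{Ho}; for its use at infinity see \cite{Ma1}. The proof of Theorem \ref{TKernel} combines Nirenberg's difference quotients with a radial differential equation, as is usual for degenerate elliptic boundary problems (compare \cite{Ma2}).

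Section \ref{SP} collects the facts we need from geometry and potential theory, and Section \ref{SC} contains the Carleman estimates. The three steps above occupy Sections \ref{SH}, \ref{SG} and \ref{SM}. Theorem \ref{TKernel} is proved in Section \ref{SK}, and Theorems \ref{TMain} and \ref{TRigid} in Section \ref{SB}.

\section{Preliminaries}\label{SP}

\subsection{Notation}

We write $A\lesssim B$ if $|A|\leq CB$ with $C$ independent of the variables, and $A\sim B$ if $A\lesssim B\lesssim A$. Integrals with no domain are taken over $X$ with respect to volume. The unweighted $L^p$ norm is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. The $L^2$ Sobolev spaces are $H^k$. The sign of $\Delta$ is that of $\operatorname{div}\nabla$, and equations are understood in the sense of distributions.

The deck group $\Gamma$ acts cocompactly on $X$, so interior elliptic estimates hold with uniform constants. In particular, if $u$ is harmonic on $B(x,1)$ and $1\leq p\leq\infty$, then
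\begin{equation}\label{Interior}
|u(x)|+|\nabla u(x)|\lesssim\|u\|_{L^p(B(x,1))},
\end{equation}
and similarly for any other fixed radius. For $\lambda>h$, the integral $\int e^{-\lambda d(x,\cdot)}$ is bounded in $x$. We use Green's formula
\begin{equation}\label{GreenF}
\int u\Delta v=\int v\Delta u
\end{equation}
when $u,v,\Delta u,\Delta v$ are locally bounded and $u\Delta v$, $v\Delta u$ and $|v|(|u|+|\nabla u|)$ are integrable. It follows by multiplying $u$ by cutoffs $\eta(\varphi-R)$ and letting $R\to\infty$.

\subsection{Distance and Busemann Functions}

Let $-\kappa^2$ be the maximum of the sectional curvature and $\partial X$ the boundary at infinity. Every $\Gamma$-orbit in $\partial X$ is dense. For $z\in X$ and $\xi\in\partial X$, put
$$\varphi_z=2\log\cosh\tfrac12d(z,\cdot),\qquad
b_\xi=\lim_{z\to\xi}\bigl(d(z,\cdot)-d(z,o)\bigr).$$
Then $d(z,\cdot)-2\log2\leq\varphi_z\leq d(z,\cdot)$, and $\varphi_z-\varphi_z(o)\to b_\xi$ locally uniformly as $z\to\xi$. The horoballs at $\xi$ are the sets $\{b_\xi<t\}$. We write $(y|\xi)_z=\frac12(d(z,y)+b_\xi(z)-b_\xi(y))$. Let $\mathcal F$ be the family of all the functions $\varphi_z$ and $b_\xi$, with arbitrary additive constants.

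\begin{lemma}\label{LConvex}
There are $c,C>0$ such that every $\psi\in\mathcal F$ is smooth and satisfies $|\nabla\psi|\leq1$, $|\nabla^k\psi|\leq C$ for $2\leq k\leq4$, $\Delta\psi\geq c$, $\Hess\psi\geq0$ and
$$\Hess\psi(Y,Y)\geq c|Y|^2-C\langle\nabla\psi,Y\rangle^2.$$
\end{lemma}

\begin{proof}
Let $r=d(z,\cdot)$. Hessian comparison gives $\Hess r\geq\kappa\coth(\kappa r)$ on $(\nabla r)^\perp$. The lower bounds for $\varphi_z$ follow, because the function $2\log\cosh(r/2)$ has derivative $\tanh(r/2)$ and is strictly convex. The upper bounds are standard. On $\{r\geq1\}$, $\Hess r$ is bounded by comparison. For $k\geq3$, differentiating $|\nabla r|^2=1$ gives inductively $\partial_r|\nabla^kr|\leq-\kappa|\nabla^kr|+C_k$, so all derivatives of $r$ are bounded there. Letting $z\to\xi$ gives the result for $b_\xi$.
\end{proof}

\subsection{Cutoff Functions}

For $z\in X$, $\xi\in\partial X$ and $\rho>0$, set
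$$\Phi=\varphi_z-b_\xi+b_\xi(z),\qquad\Omega_\rho(z,\xi)=\{\Phi<\rho\}.$$
The function $\Phi$ is $2$-Lipschitz and equals $2(\cdot|\xi)_z+\varphi_z-d(z,\cdot)$. It extends continuously to $(X\cup\partial X)\setminus\{\xi\}$ and tends to $\infty$ at $\xi$. So $\Omega_\rho(z,\xi)$ is obtained from $X$ by removing a neighborhood of $\xi$.

\begin{lemma}\label{LCutoff}
There is $0<\theta\leq\min(1,\kappa)$ such that, for $0<\rho<\rho'$, there is a smooth $\zeta$ with values in $[0,1]$, equal to $1$ on $\Omega_\rho(z,\xi)$ and supported in $\Omega_{\rho'}(z,\xi)$, with
$$|\nabla^k\zeta|\lesssim e^{-\theta\varphi_z}\qquad(k=1,2,3).$$
The constants do not depend on $z$ and $\xi$.
\end{lemma}

\begin{proof}
For $y\in\Omega_{\rho'+2}(z,\xi)$ we have $(z|\xi)_y\geq d(z,y)-C$. By comparison with curvature $-\kappa^2$, the angle $\vartheta$ at $y$ between $z$ and $\xi$ satisfies $\sin(\vartheta/2)\leq e^{-\kappa(z|\xi)_y}$. Hence $|\nabla\Phi|\lesssim e^{-\min(1,\kappa)\varphi_z}$ on this set. Since $\nabla^4\Phi$ is bounded, interpolation on unit balls gives $|\nabla^k\Phi|\lesssim e^{-\theta\varphi_z}$ on $\Omega_{\rho'}(z,\xi)$ for $k\leq3$, with $\theta=\min(1,\kappa)/3$. Take $\zeta$ to be a function of $\Phi$.
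\end{proof}

\subsection{The Green Function}

Let $G$ be the Green function of $-\Delta$, and let $Gf=\int G(\cdot,y)f(y)\,d\vol(y)$.

\begin{lemma}\label{LShell}
There is $C$ such that $\int_{\{a\leq\psi\leq a+1\}}G(x,\cdot)\leq C$ for all $x\in X$, $a\in\mathbb R$ and $\psi\in\mathcal F$.
\end{lemma}

\begin{proof}
Choose $c>0$ with $\Delta\psi\geq2c$ and put $F=(1+e^{c(\psi-a)})^{-1}$. Then $-\Delta F\geq c^2F(1-F)$, so $c^2G\bigl(F(1-F)\bigr)\leq F\leq1$.
\end{proof}

Put $\widetilde G=\min(G,1)$. By Harnack's inequality, $\log\widetilde G$ is Lipschitz in each variable. The next lemma contains Ancona's inequalities and the H\"older convergence to the Martin kernel; see \cite{An}, \cite[Section 6]{AS}, and also \cite[Section 3]{LL}. We decrease $\theta$ if necessary.

\begin{lemma}\label{LAncona}
\begin{enumerate}
\item[(i)] If $y$ lies on the geodesic segment $[x,z]$, then $\widetilde G(x,z)\sim\widetilde G(x,y)\widetilde G(y,z)$.
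\item[(ii)] For each $\xi\in\partial X$ there is a positive harmonic function $K_\xi$ such that, for $d(o,x)\leq R$ and $d(o,y)\geq R+1$,
$$\Bigl|\frac{G(x,y)}{G(o,y)}-K_\xi(x)\Bigr|\leq C_R\,e^{-\theta(y|\xi)_o}.$$
\end{enumerate}
\end{lemma}

The rate of decay of $G$ may depend on the direction. We need one direction in which the rate is nearly $h$ or faster. The proof is a version of Pliss's lemma.

\begin{lemma}\label{LRay}
For every $\varepsilon>0$ there is a geodesic ray $\sigma$ from $o$ such that $\widetilde G(o,\sigma(t))\lesssim e^{-(h-\varepsilon)t}$ for $t\geq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{LShell} and the definition of $h$, there are points $y$ with $r=d(o,y)$ arbitrarily large and $\widetilde G(o,y)\leq e^{-(h-\varepsilon/2)r}$. Let $c$ be the geodesic from $o$ to $y$, and let $t_0$ maximize
$$F(t)=\log\widetilde G(o,c(t))+(h-\varepsilon)t$$
on $[0,r]$. Since $F$ is Lipschitz, $F(0)=0$ and $F(r)\leq-\varepsilon r/2$, we have $r-t_0\gtrsim r$. By Lemma \ref{LAncona}(i),
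$$\widetilde G(c(t_0),c(t_0+t))\lesssim e^{-(h-\varepsilon)t}\qquad(0\leq t\leq r-t_0).$$
Move $c(t_0)$ into a fixed compact set by $\Gamma$ and let $r\to\infty$. This gives a ray with the required bound. The ray from $o$ with the same endpoint stays at bounded distance from it.
\end{proof}

\subsection{Asymptotically Harmonic Manifolds}

The manifold $M$ is called asymptotically harmonic if $\Delta b_\xi(x)$ is independent of $x$ and $\xi$. A closed asymptotically harmonic manifold of negative curvature is locally symmetric. For $n=2$ this is immediate from the Riccati equation. For $n\geq3$ it follows from \cite{FL}, \cite{BFL} and \cite[Section 9.C]{BCG}. We use it in the following form.

\begin{lemma}\label{LBCG}
If $\Delta b_\xi$ is constant on one horosphere centered at one point $\xi$, then $X$ is symmetric.
\end{lemma}

\begin{proof}
Regard $\Delta b_\xi(x)$ as a function of the unit vector $-\nabla b_\xi(x)$. It descends to a continuous function on the unit tangent bundle of $M$, and by hypothesis it is constant on one strong stable leaf. Every such leaf is dense \cite{Eb}, so $M$ is asymptotically harmonic.
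\end{proof}

\section{Carleman Estimates}\label{SC}

For $\psi\in\mathcal F$ and $\tau>0$, write $T=e^{\tau\psi}\Delta e^{-\tau\psi}=A+B$, where
$$A=\Delta+\tau^2|\nabla\psi|^2,\qquad B=-\tau\bigl(2\langle\nabla\psi,\nabla\rangle+\Delta\psi\bigr).$$
For real $f\in C_c^\infty(X)$, integration by parts gives
\begin{align}\label{Commutator}
\begin{split}
\|Tf\|^2={}&\|Af\|^2+\|Bf\|^2+4\tau\int\Hess\psi(\nabla f,\nabla f)\\
&+4\tau^3\int\Hess\psi(\nabla\psi,\nabla\psi)f^2-\tau\int(\Delta^2\psi)f^2.
\end{split}
\end{align}

\begin{lemma}\label{LCarleman}
For all large $\tau$, uniformly in $\tau$, $\psi\in\mathcal F$ and $f\in C_c^\infty(X)$,
$$\tau^2\|f\|^2+\tau\|\nabla f\|^2+\tau^3\|f\nabla\psi\|^2\lesssim\|Tf\|^2.$$
\end{lemma}

\begin{proof}
Put $N=\tau\|\nabla f\|^2+\tau^3\|f\nabla\psi\|^2$. Since $\Delta\psi\geq c$,
$$c\tau^2\|f\|^2\leq-2\tau^2\int f\langle\nabla\psi,\nabla f\rangle\leq N.$$
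We have $\|\langle\nabla\psi,\nabla f\rangle\|\lesssim\tau^{-1}\|Bf\|+\|f\|$. So \eqref{Commutator} and Lemma \ref{LConvex} give
$$\|Af\|^2+\tau\|\nabla f\|^2\lesssim\|Tf\|^2+\tau\|f\|^2\lesssim\|Tf\|^2+N/\tau.$$
Finally, $\tau^3\|f\nabla\psi\|^2=\tau\langle Af,f\rangle+\tau\|\nabla f\|^2$ and $\tau|\langle Af,f\rangle|\lesssim N^{1/2}\|Af\|$. Together these give $N\lesssim\|Tf\|^2+N/\tau$, and the last term is absorbed for large $\tau$.
\end{proof}

\begin{lemma}\label{LPointwise}
There are $\tau_0>h$ and $C$ such that Lemma \ref{LCarleman} and the following hold for $\tau\geq\tau_0$ and $\psi\in\mathcal F$. If $x\in X$ and $e^{\tau\psi-2d(x,\cdot)}v$ is bounded, then
$$e^{\tau\psi(x)}|v(x)|\leq C\tau^{n/2}\sup_{y\in X}e^{\tau\psi(y)-2d(x,y)}|\Delta v(y)|.$$
\end{lemma}

\begin{proof}
We may assume that the supremum, which we call $S$, is finite. Put $\Lambda=h+3$ and $T'=e^{-\Lambda\varphi_x}Te^{\Lambda\varphi_x}$. By Lemma \ref{LCarleman}, for $f\in C_c^\infty$,
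$$\|(T'-T)f\|\lesssim\|\nabla f\|+\tau\|f\nabla\psi\|+\|f\|\lesssim\tau^{-1/2}\|Tf\|.$$
Hence $\|f\|\lesssim\|T'f\|$ for large $\tau$. This extends to all $f\in L^2$ with $T'f\in L^2$, since such $f$ lie in $H^2$, where $C_c^\infty$ is dense. Applying it to $f=e^{\tau\psi-\Lambda\varphi_x}v$ gives $\|f\|\lesssim S$. The interior estimate
$$|v(x)|\lesssim\tau^{n/2}\|v\|_{L^2(B(x,1/\tau))}+\sup_{B(x,1/\tau)}|\Delta v|$$
finishes the proof.
\end{proof}

We fix $\tau_0$ from now on.

\begin{corollary}\label{CShift}
Let $\psi\in\mathcal F$ and $\tau,\tau'\geq\tau_0$. Suppose that $|v|\lesssim e^{-\tau\psi+|\psi|}$ and $|\Delta v|\lesssim\min(e^{-\tau\psi},e^{-\tau'\psi})$. Then
$$\sup e^{\tau'\psi}|v|\leq C(\tau')^{n/2}\sup e^{\tau'\psi}|\Delta v|.$$
\end{corollary}

\begin{proof}
Since $\psi$ is $1$-Lipschitz, Lemma \ref{LPointwise} applies with exponent $\tau$ and gives $|v|\lesssim e^{-\tau\psi}$. This allows us to apply it with any exponent between $\tau$ and $\tau'$ that is within $1$ of $\tau$. We reach $\tau'$ in finitely many steps.
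\end{proof}

\begin{lemma}\label{LSolve}
Let $\psi\in\mathcal F$ and $\tau\geq\tau_0$, and let $\omega$ be $e^{-\tau\psi}$ or $e^{-\tau\psi+|\psi|}$. Suppose that $|f|\lesssim\omega$, and that $\int fu=0$ for every harmonic $u$ with $\int|u|\omega<\infty$. Then $f=\Delta v$ for some $v$ with $|v|\lesssim\omega$.
\end{lemma}

\begin{proof}
The space $\omega L^\infty$ is the dual of $L^1(\omega\,d\vol)$. Let $\mathcal V$ be its subspace consisting of all $\Delta v$ with $v,\Delta v\in\omega L^\infty$. Lemma \ref{LPointwise} gives $\|v/\omega\|_\infty\lesssim\|\Delta v/\omega\|_\infty$ for such $v$. By weak$^*$ compactness and the Krein--\v Smulian theorem, $\mathcal V$ is weak$^*$ closed. A function annihilating $\mathcal V$ annihilates $\Delta(C_c^\infty)$ and is therefore harmonic. So $f\in\mathcal V$ by the Hahn--Banach theorem.
\end{proof}

\section{Potentials Supported in Horoballs}\label{SH}

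Put $s_0=2\tau_0+1$. We call $s$ \emph{regular} if $s\geq s_0$ and $P_s$ is bounded on $L^p_s$ for all $1<p<\infty$.

\begin{proposition}\label{PBlowup}
If $s$ is regular, then for every $\xi\in\partial X$ there is a function $v$ with
$$\Delta v=e^{-sb_\xi},\qquad|v|\lesssim e^{-sb_\xi}.$$
\end{proposition}

On a symmetric space one can take $v=e^{-sb_\xi}/(s(s-h))$. In general the condition is overdetermined, because it makes $e^{-sb_\xi}$ orthogonal to every harmonic function that is integrable against it.

\begin{proof}
Fix $\nu\in C_c^\infty(X)$ with $\int\nu=1$ and put $k=P_s(\nu/w_s)$. Then
\begin{equation}\label{Annihilate}
\int(kw_s-\nu)u=0\qquad(u\in\mathcal B^2_s).
\end{equation}
Taking $u=1$ shows that $k\neq0$. Since $k\in L^p_s$ for all $p<\infty$, \eqref{Interior} gives $|k|\lesssim e^{s\varphi/p}$ for all such $p$. Thus
$$A_\varepsilon=\sup|k|e^{-\varepsilon\varphi}<\infty\qquad(\varepsilon>0).$$

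A harmonic function $u$ with $\int|u|e^{-\tau_0\varphi}<\infty$ satisfies $|u|\lesssim e^{\tau_0\varphi}$. It therefore lies in $\mathcal B^2_s$, because $s\geq2\tau_0$. By \eqref{Annihilate} and Lemma \ref{LSolve}, $kw_s-\nu=\Delta V$ with $|V|\lesssim e^{-\tau_0\varphi}$. Corollary \ref{CShift} improves this to
\begin{equation}\label{Vbound}
|V|\leq CA_\varepsilon e^{-(s-\varepsilon)\varphi}\qquad(0\leq\varepsilon\leq1),
\end{equation}
with $C$ independent of $\varepsilon$. Here the contribution of $\nu$ is absorbed since $A_\varepsilon\geq A_1>0$.

We next choose $\varepsilon_j\to0$ and points $x_j$ leaving every compact set such that
\begin{equation}\label{Peak}
|k(x_j)|e^{-\varepsilon_j\varphi(x_j)}/A_{\varepsilon_j}\to1.
\end{equation}
If $k$ is bounded, this is possible with $\varepsilon_j=0$ by the maximum principle. Otherwise take $\varepsilon_j=1/j$ and let $x_j$ be a point where the supremum $A_{\varepsilon_j}$ is attained. Then $|k(x_j)|\geq A_{\varepsilon_j}\to\infty$.

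Choose $\gamma_j\in\Gamma$ such that, along a subsequence, $\gamma_j^{-1}x_j\to y\in X$ and $\gamma_j^{-1}o\to\xi\in\partial X$. Put
$$\psi_j=\varphi\circ\gamma_j-\varphi(x_j),\qquad
k_j=\frac{k\circ\gamma_j}{k(x_j)},\qquad
v_j=\frac{V\circ\gamma_j}{k(x_j)w_s(x_j)}.$$
Then $\psi_j\to b=b_\xi-b_\xi(y)$ locally uniformly. By \eqref{Vbound} and \eqref{Peak},
$$|k_j|\leq(1+o(1))e^{\varepsilon_j\psi_j},\qquad|v_j|\leq Ce^{-(s-\varepsilon_j)\psi_j}.$$
On any compact set, $\Delta v_j=k_je^{-s\psi_j}$ for large $j$. A subsequence of $k_j$ converges to a harmonic function of modulus at most $1$ that equals $1$ at $y$. By the maximum principle this limit is identically $1$. A further subsequence of $v_j$ therefore converges to a solution of $\Delta v=e^{-sb}$ with $|v|\leq Ce^{-sb}$.

The set of $\xi$ for which a solution with this constant $C$ exists is $\Gamma$-invariant, and it is closed by interior estimates. It is not empty, so it is all of $\partial X$.
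\end{proof}

\begin{proposition}\label{PHoroball}
Suppose that the regular exponents have an accumulation point. Let $b=b_\xi$, let $\chi\in C_c^\infty(-t,t)$, and let $a$ be either of the functions $1$ and $\Delta b$. Then there is a function $W$ with
\begin{equation}\label{Wprop}
\Delta W=a\chi(b),\qquad W=0\ \text{ on }\{b\geq t\},\qquad|W|\lesssim e^{-\tau_0b}.
\end{equation}
\end{proposition}

\begin{proof}
Let $s_1$ be the accumulation point and $\omega=e^{-s_1b+|b|}$. Suppose $u$ is harmonic and $\int|u|\omega<\infty$. The function
$$F(z)=\int ue^{-zb}$$
is holomorphic for $|\operatorname{Re}z-s_1|<1$. By Proposition \ref{PBlowup} and \eqref{GreenF}, it vanishes at every regular exponent in this strip. Hence $F\equiv0$. The image under $b$ of the finite measure $ue^{-s_1b}d\vol$ thus has zero Fourier transform, and $\int u\chi(b)=0$.

Lemma \ref{LSolve} now gives $W_\chi$ with $\Delta W_\chi=\chi(b)$ and $|W_\chi|\lesssim\omega$. By Corollary \ref{CShift},
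$$|W_\chi|\leq C\tau^{n/2}e^{\tau(t-b)}\sup|\chi|\qquad(\tau\geq\tau_0).$$
Taking $\tau=\tau_0$ and letting $\tau\to\infty$ proves \eqref{Wprop} for $a=1$.

For $a=\Delta b$, put $\chi_1(r)=-\int_r^\infty\chi$. Then $\Delta\bigl(\chi_1(b)\bigr)=\chi'(b)+\chi(b)\Delta b$, so $W=\chi_1(b)-W_{\chi'}$ satisfies \eqref{Wprop}.
\end{proof}

\section{Growth of the Potentials}\label{SG}

In this section we lower the exponent $\tau_0$ in \eqref{Wprop} to any number greater than $h$. The obstacle is that a harmonic function might decay at infinity at a rate between $h$ and $\tau_0$, where the Carleman estimates are not available. We exclude this by interpolating between Lemma \ref{LCarleman} and the boundedness of $P_s$.

Throughout the section $s$ is a fixed regular exponent. For $0\leq\mu\leq s/2$, define $q(\mu)\in[1,2]$ by $1/q(\mu)=1-\mu/s$.

\begin{lemma}\label{LInterp}
For $0<\mu\leq s/2$ there is $\mu^*$ with $\mu\leq\mu^*\leq\min(\mu+\theta/4,s/2)$ such that
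$$\|e^{(\mu-\theta/4)\varphi}v\|_{q(\mu)}\lesssim\|e^{\mu^*\varphi}\Delta v\|_{q(\mu^*)}$$
for all smooth $v$ that satisfy $|v|+|\Delta v|\lesssim e^{-\lambda\varphi}$ for some $\lambda>h$. The constant does not depend on $v$ or $\lambda$.
\end{lemma}

\begin{proof}
For bounded $g$ with compact support, put $Qg=(I-P_s)Gg$. Then $\Delta Qg=-g$. Lemma \ref{LShell} gives $\|Gg\|_\infty\lesssim\|e^{\theta\varphi/4}g\|_\infty$. Since $s$ is regular, it follows that
\begin{equation}\label{Qp}
\|Qg\|_{L^{p_0}_s}\lesssim\|e^{\theta\varphi/4}g\|_\infty\qquad(2\leq p_0<\infty).
\end{equation}
Next, $Qg$ is orthogonal to $\mathcal B^2_s$, and the functions $w_s^{-1}\Delta f$ with $f\in C_c^\infty$ are dense in $(\mathcal B^2_s)^\perp$. Lemma \ref{LCarleman} with $\tau=s/2$ and $\psi=\varphi$ gives
$$\bigl|\langle Qg,w_s^{-1}\Delta f\rangle_{L^2_s}\bigr|=\Bigl|\int gf\Bigr|
\leq\|g\|_{L^2_s}\|e^{s\varphi/2}f\|\lesssim\|g\|_{L^2_s}\|w_s^{-1}\Delta f\|_{L^2_s}.$$
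Therefore
\begin{equation}\label{Q2}
\|Qg\|_{L^2_s}\lesssim\|g\|_{L^2_s}.
\end{equation}

Fix $p_0\geq4s/\theta$. We interpolate between \eqref{Qp} and \eqref{Q2} by the Riesz--Thorin theorem with weights, with parameter $2\mu/s$. The result is
$$\|e^{-\mu^*\varphi}Qg\|_{s/\mu^*}\lesssim\|e^{(\theta/4-\mu)\varphi}g\|_{s/\mu},
\qquad\mu^*=\mu+\Bigl(1-\frac{2\mu}s\Bigr)\frac s{p_0}.$$
Now let $g\in C_c^\infty$. By \eqref{Qp} and interior estimates, $Qg$ and its gradient are $O(e^{\varepsilon\varphi})$ for every $\varepsilon>0$. So \eqref{GreenF} gives $\int vg=-\int(Qg)\Delta v$. The lemma follows by duality.
\end{proof}

\begin{lemma}\label{LImprove}
Let $\lambda>h$ and $\Omega_\rho=\Omega_\rho(o,\xi)$. Suppose that $U$ is harmonic on $X$ and that $|U|\leq C_\rho e^{-\lambda\varphi}$ on $\Omega_\rho$ for every $\rho>0$. Then $|U|\leq C'_\rho e^{-\tau_0\varphi}$ on $\Omega_\rho$ for every $\rho>0$. The constants $C'_\rho$ depend on $s$, $\lambda$ and the family $(C_\rho)$, but not otherwise on $U$ or $\xi$.
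\end{lemma}

\begin{proof}
We prove, with uniform constants, that for $0\leq\mu\leq s/2$,
\begin{equation}\label{Induct}
\|e^{(\mu-\theta/4)\varphi}U\|_{L^{q(\mu)}(\Omega_\rho)}\lesssim1\qquad\text{for every }\rho>0.
\end{equation}
For $\mu=0$ this holds because $\lambda>h$. Assume it for $\mu_0$, and let $\mu_0<\mu\leq\min(\mu_0+\theta/2,s/2)$. Take $\zeta$ from Lemma \ref{LCutoff} with $\rho'=\rho+1$, and put $v=\zeta U$. Then
$$|\Delta v|\lesssim e^{-\theta\varphi}(|U|+|\nabla U|)\mathbf 1_{\Omega_{\rho+1}}.$$
By \eqref{Interior} and the inductive hypothesis on $\Omega_{\rho+3}$, the function $e^{(\mu_0+3\theta/4)\varphi}\Delta v$ is bounded both in $L^{q(\mu_0)}$ and in $L^\infty$. Since $\mu^*\leq\mu_0+3\theta/4$ and $q(\mu^*)\geq q(\mu_0)$, Lemma \ref{LInterp} gives \eqref{Induct} for $\mu$.

After finitely many steps we reach $\mu=s/2$. Then \eqref{Interior} gives $|U|\lesssim e^{-(s/2-\theta/4)\varphi}$ on each $\Omega_\rho$, and $s/2-\theta/4\geq\tau_0$.
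\end{proof}

This yields a Liouville theorem.

\begin{lemma}\label{LLiouville}
Let $\lambda>h$, and let $b$ be $b_\xi$ plus a constant. Suppose that $U$ is harmonic on $X$, $|U|\lesssim e^{-\lambda b}$ on $\{b\geq0\}$ and $|U|\lesssim e^{-\tau_0b}$ on $\{b\leq0\}$. Then $U=0$.
\end{lemma}

\begin{proof}
Let $b(x)\geq0$, and let $z$ be the point with $b(z)=0$ on the ray from $x$ to $\xi$. Choose $\gamma\in\Gamma$ with $d(\gamma o,z)\leq D$, where $D$ is the diameter of $M$, and put $\xi'=\gamma^{-1}\xi$. Then $|b\circ\gamma-b_{\xi'}|\leq D$, so $b\circ\gamma\geq\varphi-\rho-D$ on $\Omega_\rho(o,\xi')$. Hence $U\circ\gamma$ satisfies the hypothesis of Lemma \ref{LImprove}, with constants independent of $x$.

The point $\gamma^{-1}x$ lies in $\Omega_{2D+1}(o,\xi')$, and its distance from $o$ is at least $b(x)-D$. Therefore $|U(x)|\lesssim e^{-\tau_0b(x)}$. This bound now holds on all of $X$, and Lemma \ref{LPointwise} gives $U=0$.
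\end{proof}

\begin{proposition}\label{PGrowth}
If a regular exponent exists, then every function $W$ satisfying \eqref{Wprop} satisfies $|W|\lesssim e^{-\lambda b}$ for all $\lambda>h$.
\end{proposition}

\begin{proof}
Suppose $|W|e^{\lambda b}$ is unbounded. It is bounded on each set $\{b\geq-r\}$, so there are points $x_j$ with $b(x_j)\to-\infty$ and
$$|W(x_j)|e^{\lambda b(x_j)}\geq\tfrac12\sup_{\{b\geq b(x_j)\}}|W|e^{\lambda b}>0.$$
Put $b_j=b-b(x_j)$ and $W_j=W/W(x_j)$. Then $W_j$ is harmonic on $\{b_j<r_j\}$, where $r_j\to\infty$, and
$$|W_j|\leq2e^{-\lambda b_j}\quad\text{on }\{b_j\geq0\}.$$
Take a smooth $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $j$, the function $\Delta\bigl(\eta(b_j)W_j\bigr)$ is supported in $\{1\leq b_j\leq2\}$, and it is uniformly bounded by \eqref{Interior}. Lemma \ref{LPointwise} applies to $\eta(b_j)W_j$ by \eqref{Wprop}. It gives, uniformly in $j$,
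$$|W_j|\lesssim e^{-\tau_0b_j}\quad\text{on }\{b_j\leq0\}.$$
Move $x_j$ into a compact set by $\Gamma$ and pass to a subsequence. The functions $b_j$ converge to a Busemann function plus a constant. The functions $W_j$ converge to a harmonic function on $X$ that takes the value $1$ and satisfies the hypotheses of Lemma \ref{LLiouville}. This is a contradiction.
\end{proof}

\section{Mean Curvature of Horospheres}\label{SM}

\begin{proposition}\label{PSym}
If the regular exponents have an accumulation point, then $X$ is symmetric.
\end{proposition}

\begin{proof}
Let $\sigma$ be the ray of Lemma \ref{LRay} with $\varepsilon=\theta/3$. Let $\xi$ be its endpoint and $b=b_\xi$. Take $a$, $\chi$, $t$ and $W$ as in Proposition \ref{PHoroball}. By Proposition \ref{PGrowth}, $|W|\lesssim e^{-\lambda b}$ with $\lambda=h+\theta/3$. We first show that
\begin{equation}\label{Martin}
W+G\bigl(a\chi(b)\bigr)=cK_\xi
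\end{equation}
for some constant $c$.

Let $\nu\in C_c^\infty(X)$ satisfy $\int\nu K_\xi=0$, and put $u=G\nu$. For $y\in X$, let $m$ and $j$ be the integer parts of $(y|\xi)_o$ and $d(\sigma(m),y)$. By hyperbolicity, $\sigma(m)$ is at bounded distance from the segment $[o,y]$, and $b(y)=j-m+O(1)$. Lemma \ref{LAncona}, the choice of $\sigma$ and \eqref{Interior} give
$$|u(y)|+|\nabla u(y)|\lesssim e^{-\theta m}\widetilde G(o,y)\lesssim e^{-(h+2\theta/3)m}\,\widetilde G(\sigma(m),y).$$
By Lemma \ref{LShell}, applied to the shells centered at $\sigma(m)$,
$$\int e^{-\lambda b}(|u|+|\nabla u|)\lesssim\sum_{m,j\geq0}e^{-(h+2\theta/3)m}e^{-\lambda(j-m)}<\infty.$$
So \eqref{GreenF} applies and gives $\int u\,a\chi(b)=-\int W\nu$. The function $G(|a\chi(b)|)$ is bounded by Lemma \ref{LShell}, so Fubini's theorem yields
$$\int\nu\,\bigl(W+G(a\chi(b))\bigr)=0.$$
This holds for all $\nu$ orthogonal to $K_\xi$, which proves \eqref{Martin}.

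Let $dS$ be the area measure of the horosphere $\Sigma=\{b=0\}$. For bounded continuous $a$, consider the single layer potential
$$V_a(x)=\int_\Sigma G(x,y)a(y)\,dS(y).$$
The flow of $\nabla b$ carries $\Sigma$ to nearby horospheres, with Jacobian tending to $1$ uniformly as the time tends to $0$. So Harnack's inequality and Lemma \ref{LShell} show that the integral converges absolutely. The function $V_a$ is continuous on $X$ and harmonic off $\Sigma$. If $\chi$ runs through an approximate identity at $0$, dominated convergence gives $G(a\chi(b))\to V_a$ on $\{b>0\}$.

Since $W=0$ on $\{b\geq t\}$, letting $t\to0$ in \eqref{Martin} shows that
$$V_1=c_1K_\xi,\qquad V_{\Delta b}=c_2K_\xi\qquad\text{on }\{b\geq0\},$$
with constants $c_1>0$ and $c_2$. Put $a_0=\Delta b-c_2/c_1$. Then $V_{a_0}$ vanishes on $\{b\geq0\}$ and is harmonic on $\{b<0\}$. Hence $|V_{a_0}|$ is subharmonic on $X$. It is dominated by a multiple of the Green potential $V_1$, so it is zero. Therefore $a_0\,dS=-\Delta V_{a_0}=0$. Thus $\Delta b$ is constant on $\Sigma$, and Lemma \ref{LBCG} applies.
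\end{proof}

\section{Reproducing Kernels of Symmetric Spaces}\label{SK}

In this section $X$ is symmetric, $s>h$ is arbitrary, $\tau=s/2$, and $T=e^{\tau\varphi}\Delta e^{-\tau\varphi}$ with domain $H^2$. Multiplication by $e^{-\tau\varphi}$ maps $\mathcal B^2_s$ isometrically onto $\ker T^*$. On $L^2\times L^2$, consider the self-adjoint operator
$$L(f,g)=(Tg-f,\ T^*f)$$
with domain $H^2\times H^2$. If $L(f,g)=(-F,0)$, then $f$ is the orthogonal projection of $F$ onto $\ker T^*$.

\begin{lemma}\label{LInvert}
The operator $L$ has a bounded inverse.
\end{lemma}

\begin{proof}
We first show that $\|g\|\lesssim\|Tg\|$. Let $r=d(o,\cdot)$, and let $\nabla^\perp$ be the gradient along the spheres. As $r\to\infty$, we have $\Delta r\to h$, $|\nabla\varphi|\to1$, $\Delta\varphi\to h$ and $\Delta^2\varphi\to0$. Suppose $g\in C_c^\infty$ is supported in $\{r>R\}$. Write $o(1)$ for terms bounded by $\varepsilon_R\|g\|_{H^1}^2$, where $\varepsilon_R\to0$ as $R\to\infty$. By \eqref{Commutator},
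$$\|Ag\|^2+\|\partial_rg+\tfrac h2g\|^2+\|\nabla^\perp g\|^2\lesssim\|Tg\|^2+o(1).$$
Integration by parts gives
$$\bigl(\tau^2-\tfrac{h^2}4\bigr)\|g\|^2=\langle Ag,g\rangle+\|\partial_rg+\tfrac h2g\|^2+\|\nabla^\perp g\|^2+o(1).$$
Since $\tau>h/2$, we obtain $\|g\|_{H^1}\lesssim\|Tg\|$ if $R$ is large. With a cutoff function and elliptic estimates, it follows that
$$\|g\|_{H^2}\lesssim\|Tg\|+\|g\|_{H^1(B(o,R+1))}\qquad(g\in H^2).$$
If $Tg=0$, then $e^{-\tau\varphi}g$ is harmonic and tends to $0$ at infinity by \eqref{Interior}, so $g=0$. Rellich's theorem now gives $\|g\|\lesssim\|Tg\|$.

If $L(f,g)=(F_1,F_2)$, then $\|f\|^2=\langle F_2,g\rangle-\langle f,F_1\rangle$ and $\|g\|\lesssim\|f\|+\|F_1\|$. So $L$ is bounded below. Being self-adjoint, it is invertible.
\end{proof}

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $o$ of the Lie algebra of Killing fields, and let $\Theta$ be the Cartan involution. Let $c(r)=\exp(rH)o$ be a unit speed geodesic. For $R\geq0$, put
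$$z=c(R),\qquad\xi=c(-\infty),\qquad\Omega_\rho=\Omega_\rho(z,\xi).$$
We have $\Phi\leq0$ on $c([R,\infty))$, so $\Omega_{1/2}$ contains the balls of radius $1/4$ centered on this ray. The constants in the next two lemmas are independent of $c$ and $R$.

Choose root vectors $E_1,\dots,E_{n-1}$ with $[H,E_i]=-\alpha_iE_i$ such that $H$ and the vectors $E_i-\Theta E_i$ form an orthonormal basis of $\mathfrak p$. Here $\alpha_i\in\{\kappa,2\kappa\}$ and $\sum\alpha_i=h$. Define
$$Z_i=e^{-\alpha_iR}(E_i+\Theta E_i)\in\mathfrak k.$$
The flows of these fields preserve $\varphi$ and commute with $L$. At $c(r)$, the $Z_i$ are orthogonal to each other and to $c$, and $|Z_i|=e^{-\alpha_iR}\sinh\alpha_ir$. The polar form of the Casimir operator \cite[Chapter VIII]{Kn} reads
\begin{equation}\label{Polar}
\Delta u=\frac1J\partial_r(J\partial_ru)+\sum_i\frac{Z_i^2u}{|Z_i|^2}\quad\text{at }c(r),\qquad J=\prod_i|Z_i|.
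\end{equation}

Moving $z$ to $o$ by $\exp(-RH)$ turns $Z_i$ into $E_i+e^{-2\alpha_iR}\Theta E_i$, which stays in a bounded subset of $\mathfrak g$. This has two consequences, both uniform in $R$. First, $|Z_i|\lesssim e^{2\kappa\varphi_z}$, by the growth of Jacobi fields. Second, if $\rho<\rho'$, the flow of $Z_i$ maps $\Omega_\rho$ into $\Omega_{\rho'}$ for small times, by the continuity of $\Phi$ up to the boundary.

\begin{lemma}\label{LTangential}
If $0<\rho<\rho'$ and $LY=0$ in $\Omega_{\rho'}$, then $\|Z_iY\|_{L^2(\Omega_\rho)}\lesssim\|Y\|_{L^2(\Omega_{\rho'})}$.
\end{lemma}

\begin{proof}
Let $\pi_\varepsilon$ denote composition with the flow of $Z_i$ at time $\varepsilon$. It is unitary on $L^2$. Put $\delta=\theta/(2\kappa)$. We claim that for $0<|\varepsilon|\leq1$,
\begin{equation}\label{Fractional}
\|(\pi_\varepsilon-I)F\|\lesssim|\varepsilon|^\delta\bigl\|e^{\theta\varphi_z}(|F|+|\nabla F|)\bigr\|.
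\end{equation}
Indeed, define $\ell$ by $e^{2\kappa\ell}=1/|\varepsilon|$, and split $F$ smoothly into a part $F_1$ supported in $\{\varphi_z\leq\ell+1\}$ and a part $F_2$ supported in $\{\varphi_z\geq\ell\}$. The left side of \eqref{Fractional} is at most $|\varepsilon|\|Z_iF_1\|+2\|F_2\|$. This gives the claim, because $|\varepsilon|e^{(2\kappa-\theta)\ell}=e^{-\theta\ell}=|\varepsilon|^\delta$.

Take $\rho<\rho_1<\rho_2<\rho'$, and take $\zeta$ from Lemma \ref{LCutoff} for $\rho_1$ and $\rho_2$. Put $F=L(\zeta Y)=[L,\zeta]Y$. By that lemma and interior $H^2$ estimates, the weighted norm of $F$ in \eqref{Fractional} is $\lesssim\|Y\|_{L^2(\Omega_{\rho'})}$. Since
$$(\pi_\varepsilon-I)(\zeta Y)=L^{-1}(\pi_\varepsilon-I)F,$$
we obtain, for small $\varepsilon$,
$$\|(\pi_\varepsilon-I)Y\|_{L^2(\Omega_\rho)}\lesssim|\varepsilon|^\delta\|Y\|_{L^2(\Omega_{\rho'})}.$$

Now $(\pi_\varepsilon-I)Y$ is again annihilated by $L$ on a slightly smaller set. Choose $N$ with $N\delta>1$ and apply the last inequality $N$ times on nested sets. It follows that, on a fixed interval about $0$, the $L^2(\Omega_\rho)$-valued function $\varepsilon\mapsto\pi_\varepsilon Y$ has $N$-th modulus of smoothness $\omega_N(t)\lesssim t^{N\delta}\|Y\|_{L^2(\Omega_{\rho'})}$. Marchaud's inequality \cite[Chapter 2, \S8]{DL} states that
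$$\omega_1(t)\lesssim t\Bigl(\int_t^{t_0}\omega_N(r)r^{-2}\,dr+\sup_\varepsilon\|\pi_\varepsilon Y\|_{L^2(\Omega_\rho)}\Bigr),$$
with $t_0$ depending only on the interval and $N$. It holds for vector-valued functions by duality. So the function is Lipschitz with constant $\lesssim\|Y\|_{L^2(\Omega_{\rho'})}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{LBounded}
Suppose $Y=(f,g)$ satisfies $LY=0$ in $\Omega_1$, and let $u=e^{\tau\varphi}f$. Then
$$|u(c(r))|\lesssim e^{\tau R}\|Y\|_{L^2(\Omega_1)}\qquad(r\geq R).$$
\end{lemma}

\begin{proof}
Normalize so that the right side equals $1$. For a product $Z^I$ of the fields $Z_i$, put $F_I(t)=(Z^Iu)(c(R+t))$. The function $Z^Iu=e^{\tau\varphi}Z^If$ is harmonic in $\Omega_1$. Repeated use of Lemma \ref{LTangential}, followed by \eqref{Interior}, gives
$$|F_I(t)|+|F_I'(t)|\leq C_Ie^{\tau t}\qquad(t\geq0).$$
The exponent $\tau$ here does not depend on $I$.

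For $t\geq1$ we have $J\sim e^{ht}$ and $|Z_i|^{-2}\lesssim e^{-2\kappa t}$ at $c(R+t)$. Suppose that every $F_I$ is $O(e^{\mu t})$, where $\mu\geq0$. Then \eqref{Polar}, applied to $Z^Iu$, gives
$$(JF_I')'=O(e^{(h+\mu-2\kappa)t}).$$
Integrating twice from $t=1$ shows that every $F_I$ is $O(e^{\max(\mu-\kappa,0)t})$. After finitely many steps we conclude that $u(c(R+t))$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TKernel}]
Write $|x|=d(o,x)$ and $m=(x|y)$, and let $\ell$ be a large constant. By symmetry we may assume $|x|\geq|y|$. From \eqref{Interior} we have $\mathcal R_s(x,x)\lesssim e^{s|x|}$. If $|x|\leq m+\ell$, the theorem follows from this and the Cauchy--Schwarz inequality.

Suppose $|x|>m+\ell$. Let $\Omega$ be the set $\Omega_1$ defined by the geodesic from $o$ through $x$ and by $R=m+\ell$. Let $\nu_x$ be a smooth function of $d(x,\cdot)$ with integral $1$, supported in $B(x,1/4)\subset\Omega$. By the mean value property, $\int u\nu_x=u(x)$ for $u$ harmonic in $\Omega$. Therefore the first component of
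$$Y_x=L^{-1}(-e^{\tau\varphi}\nu_x,0)$$
is $e^{-\tau\varphi}\mathcal R_s(x,\cdot)$.

Let $F\in L^2\times L^2$ vanish on $\Omega$, and put $(f,g)=L^{-1}F$ and $u=e^{\tau\varphi}f$. Since $L$ is self-adjoint, $\langle Y_x,F\rangle=-\int u\nu_x=-u(x)$. Lemmas \ref{LInvert} and \ref{LBounded} bound this by $Ce^{\tau m}\|F\|$. Hence
\begin{equation}\label{Outside}
\|Y_x\|_{L^2(X\setminus\Omega)}\lesssim e^{\tau m}.
\end{equation}

Let $z=c(m+\ell)\in[o,x]$. Since $b_\xi(z)=|z|$ and $b_\xi(y')\leq|y'|$, every $y'\in\Omega$ satisfies $(y'|z)\geq m+\ell-3/2$. On the other hand $(y|z)\leq m$. So $B(y,1)$ is disjoint from $\Omega$ when $\ell$ is large. If $|y|\leq m+\ell$, then \eqref{Interior} and \eqref{Outside} give
$$|\mathcal R_s(x,y)|\lesssim e^{\tau|y|}e^{\tau m}\lesssim e^{sm}.$$
If $|y|>m+\ell$, define $z'$ and $\Omega'$ in the same way from the geodesic through $y$. Since $(z|z')\leq m$, hyperbolicity shows that $\Omega\cap\Omega'=\emptyset$ when $\ell$ is large. Thus $LY_x=0$ in $\Omega'$. Lemma \ref{LBounded} and \eqref{Outside} give $|\mathcal R_s(x,y)|\lesssim e^{2\tau m}=e^{sm}$.
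\end{proof}

\section{Bergman Projection}\label{SB}

\begin{proof}[Proof of Theorem \ref{TRigid}]
Let $E$ be the set of regular exponents. By Proposition \ref{PSym} it has no accumulation point. Let $s\geq s_0$ and $s\notin E$. Consider the set of $p\in(1,\infty)$ for which $P_s$ is bounded on $L^p_s$. By interpolation it is an interval containing $2$, and by duality it is invariant under $p\mapsto p/(p-1)$. It is not all of $(1,\infty)$, so it is bounded above. Let $p_s$ be its supremum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
The implication (i)$\Rightarrow$(ii) is Theorem \ref{TKernel}. Taking $t=s$ shows that (iii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(i) follows from Theorem \ref{TRigid}. It remains to prove (ii)$\Rightarrow$(iii).

Let $h<t<s$, and let $c$ be the geodesic from $o$ to $x$. For $y\in X$, let $m\leq d(o,x)$ be the integer part of $(x|y)$. By hyperbolicity, $d(o,y)=m+d(c(m),y)+O(1)$. Hence
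$$\int e^{s(x|y)}w_t(y)\,d\vol(y)\lesssim\sum_{0\leq m\leq d(o,x)}e^{(s-t)m}\int e^{-td(c(m),\cdot)}\lesssim e^{(s-t)\varphi(x)}.$$
By (ii) and the symmetry of $(x|y)$, it follows that $P_s$ is bounded on $L^1_{t_0}$ for $h<t_0<s$, and on $e^{\delta\varphi}L^\infty$ for $0<\delta<s-h$. Interpolation shows that $P_s$ is bounded on $L^p_t$ for $t=t_0+(p-1)\delta$. These values of $t$ fill the interval $h<t<h+p(s-h)$, which is the range \eqref{Range}.
\end{proof}

\begin{remark}
Theorem \ref{TRigid} does not depend on the exact form of the weights. The proofs in Sections \ref{SH}--\ref{SM} remain valid if each $w_s$ is multiplied by a positive continuous function with a positive limit at infinity. The norms change only by bounded factors, and the extra factor becomes a constant in the limit taken in Proposition \ref{PBlowup}. In particular, Theorem \ref{TRigid} holds for the weights $e^{-sd(o,x)}$.
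\end{remark}

\end{document}
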